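\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\setlist{nolistsep}

\title{Maximum independent set in an arrangement of hyperplanes in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

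\begin{document}
\maketitle

\begin{abstract}
Let $\beta(n,d)$ be the largest integer such that every simple arrangement of $n$ hyperplanes in $\R^d$ contains $\beta(n,d)$ hyperplanes which do not bound any cell on their own. Cardinal, T\'oth and Wood proved that $\beta(n,d)=\Omega((n\log n)^{1/d})$, while the best published upper bounds exceed $n^{1/2}$ in every dimension. We show that $\beta(n,d)\le n^{d/(d^2-d+1)+o(1)}$ for every fixed $d\ge 3$. This determines the exponent of $\beta(n,d)$ to within $1/d^2$, and likewise that of the number of colors needed to avoid monochromatic cells. The proof rests on a balanced supersaturation theorem for nearly coplanar point sets in subsets of the cube of small volume.
\end{abstract}

\section{Introduction}

An arrangement $\mathcal H$ of hyperplanes in $\R^d$ is \textit{simple} if any $d$ of its members meet in exactly one point and no $d+1$ of them have a common point. Its \textit{cells} are the connected components of the complement of $\bigcup\mathcal H$. A set $\mathcal I\subseteq\mathcal H$ is \textit{independent} if no cell has all of its facets on members of $\mathcal I$. We write $\beta(n,d)$ for the largest integer such that every simple arrangement of $n$ hyperplanes in $\R^d$ has an independent set of that size. We write $\chi(n,d)$ for the least number of colors that suffices to color every such arrangement so that each color class is independent.

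These parameters were introduced in the plane by Bose et al.~\cite{Bose}, who proved that $\beta(n,2)=\Omega(\sqrt n)$ and $\chi(n,2)=O(\sqrt n)$. Ackerman, Pach, Pinchasi, Radoi\v{c}i\'c and T\'oth~\cite{APPRT} gained a factor of $\sqrt{\log n}$ in both bounds. In higher dimensions, Cardinal and Felsner~\cite{CF} studied the equivalent problem of finding few hyperplanes that touch every cell. The best lower bound on $\beta(n,d)$ is that of Cardinal, T\'oth and Wood~\cite{CTW}, who showed that for fixed $d$,
\begin{equation}\label{eq:CTW}
\beta(n,d)=\Omega\big((n\log n)^{1/d}\big)\qquad\text{and}\qquad \chi(n,d)=O\big(n^{1-1/d}(\log n)^{-1/d}\big).
\end{equation}

Upper bounds on $\beta(n,d)$ have so far come from a problem of Erd\H{o}s. Let $\alpha(n,d)$ be the largest integer such that any $n$ points in $\R^d$ with no $d+2$ on a hyperplane include $\alpha(n,d)$ points in general position. Dualizing such a point set and perturbing each $(d+1)$-fold intersection into a small simplex gives $\beta(n,d)\le\alpha(n,d)$, see~\cite{APPRT,CTW}. The bound $\alpha(n,d)=o(n)$ was proved by F\"uredi~\cite{Furedi} for $d=2$, in~\cite{CTW} for $d=3$, and by Mili\'cevi\'c~\cite{Mil} for all $d$. The first polynomial saving is the bound $\alpha(n,2)\le n^{5/6+o(1)}$ of Balogh and Solymosi~\cite{BS}, and Roche-Newton~\cite{RN} recently obtained the exponent $4/5$ in a dual version of the planar problem. For $d\ge3$, Suk and Zeng~\cite{SZ} proved that
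\[
\alpha(n,d)\le n^{\frac12+\frac1{2d}+o(1)}\ \text{ for odd } d,\qquad \alpha(n,d)\le n^{\frac12+\frac1{d-1}+o(1)}\ \text{ for even } d.
\]
These results leave the exponent of $\beta(n,d)$ anywhere between $1/d$ and roughly $1/2$. In particular, they do not decide whether it tends to zero as $d$ grows.

We prove that the exponent in~\eqref{eq:CTW} is asymptotically the correct one.

\begin{theorem}\label{main}
Let $d\ge3$ be fixed and let $\theta=\frac{d}{d^2-d+1}$. There is a simple arrangement of $n$ hyperplanes in $\R^d$ in which every set of $n^{\theta+o(1)}$ hyperplanes contains all the facet hyperplanes of some bounded cell. In particular, $\beta(n,d)\le n^{\theta+o(1)}$.
\end{theorem}

For $d=3,4,5$ the exponent $\theta$ equals $3/7$, $4/13$, $5/21$, where~\cite{SZ} gives $2/3$, $5/6$, $3/5$. Since $\theta<1/d+1/d^2$ and $\chi(n,d)\ge n/\beta(n,d)$, Theorem~\ref{main} and~\eqref{eq:CTW} have the following consequence.

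\begin{corollary}\label{cor}
For fixed $d\ge3$ and all sufficiently large $n$,
\[
n^{\frac1d}\le\beta(n,d)\le n^{\frac1d+\frac1{d^2}}\qquad\text{and}\qquad n^{1-\frac1d-\frac1{d^2}}\le\chi(n,d)\le n^{1-\frac1d}.
\]
\end{corollary}

We do not determine the exponent exactly for any single value of $d$.

Our arrangement is dual to $n$ random points in a cube, so it does not arise from exact incidences. As in~\cite{BS,SZ}, we control its independent sets with the container method of Balogh--Morris--Samotij~\cite{BMS} and Saxton--Thomason~\cite{ST}. The main work is a balanced supersaturation theorem for nearly coplanar $(d+1)$-sets. For coplanar sets in $\mathbb F_q^d$, such theorems were proved by Balogh and Luo~\cite{BL} for $d=3$ and by Chen, Nie, Yu and Zhang~\cite{CNYZ} for all $d$. We use two of their devices: a set is weighted by the reciprocal of the mass of the flat that it spans, and the last point is chosen off the flats spanned by proper subsets of the others. Two further ingredients are needed over $\R$. The first is a log-convexity property of the masses of tubes around flats, which keeps the last point quantitatively far from these smaller flats. The second shows that the resulting dual simplices are often missed by all the other hyperplanes.

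\textbf{Organization of the paper.} Section~\ref{pre} fixes notation and gathers tools, and Section~\ref{outline} outlines the argument. The two ingredients just mentioned are proved in Sections~\ref{tubes} and~\ref{wedges}. We derive balanced supersaturation in Section~\ref{super} and Theorem~\ref{main} in Section~\ref{proofmain}. Section~\ref{concluding} discusses what remains open.

\section{Preliminary}\label{pre}

\subsection{Notation}

Let $Q=[0,1]^d$, let $\vol$ be Lebesgue measure, and let $\mu_A$ be the uniform probability measure on a measurable set $A\subseteq Q$ of positive volume. We fix constants
\[
1/n\ll\varepsilon\ll\eta\ll1/d,
\]
each sufficiently small in terms of those to its right, and put
\[
L=n^{\varepsilon},\qquad \rho=n^{\theta-1},\qquad \delta=n^{-1-\eta},\qquad \tau=\rho^{\frac1{d-1}}n^{-\eta},\qquad \gamma=\tau\delta n^{-\eta}.
\]
The definition of $\theta$ gives $\frac{1-\theta}{d-1}=d\theta-1<\theta$. Hence
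\begin{equation}\label{eq:param}
1/\gamma=n^{d\theta+3\eta}\le n^2\qquad\text{and}\qquad 1/\tau\le n^{\theta+\eta}.
\end{equation}
We write $a\lesssim b$ if $a\le L^Cb$ for all large $n$, where $C$ depends only on $d$. Thus $\lesssim$ absorbs constant factors that depend on $\varepsilon$ and $\eta$, and every factor that it hides is smaller than $n^{\eta/2}$. All estimates are uniform in the sets $A$ and $B$ that appear below.

A \textit{frame} is an affinely independent set of $d+1$ points. For a frame $Y$ and $y\in Y$, the \textit{barycentric coordinate} $\lambda^Y_y$ is the affine function that equals $1$ at $y$ and $0$ on $Y\setminus\{y\}$. We omit $Y$ when it is clear.

Let $B\subseteq Q$ be finite. A frame $Y\subseteq Q$ is \textit{$B$-free} if there are signs $\sigma_y\in\{\pm1\}$ such that, for each $q\in B$, the $d+1$ numbers $\sigma_y\lambda_y(q)$ are all positive or all negative. This is an open condition on $Y$.

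For a frame $Y=F\cup\{o,x\}$ with $|F|=d-1$, we define the \textit{wedge}
\[
W(o,F,x)=\{q\in Q:\ |\lambda_o(q)|\le\delta|\lambda_x(q)|\}.
\]
It is a thin double wedge around the hyperplane $\aff(F\cup\{x\})$, with axis $\aff F$. If $X\cup\{o\}$ is a frame with $|X|=d$, then the \textit{wedges of $(o,X)$} are the $d$ sets $W(o,X\setminus\{x\},x)$ with $x\in X$. Barycentric coordinates, freeness and wedges do not depend on the choice of affine coordinates.

\subsection{Basic properties and tools}

For a hypergraph $G$, let $v(G)$ and $e(G)$ be its numbers of vertices and edges, and let $\Delta_j(G)$ be the largest number of edges containing a given set of $j$ vertices. We use the container lemma in the form proved by Morris, Samotij and Saxton~\cite{MSS}, as stated in~\cite[Section~3]{BMSsurvey}.

\begin{lemma}[Container Lemma]\label{container}
Let $G$ be a $k$-uniform hypergraph with at least one edge, and let $b,r$ be positive integers such that
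\[
\Delta_j(G)\le\Big(\frac{b}{v(G)}\Big)^{j-1}\frac{e(G)}{r}\qquad\text{for all } j\in[k].
\]
Then there is a map $f$ from vertex sets to vertex sets of size at most $v(G)-2^{-k(k+1)}r$ such that every independent set $I$ has a subset $S$ with $|S|\le(k-1)b$ and $I\subseteq f(S)$.
\end{lemma}

We also use Ramsey's theorem for hypergraphs, and John's theorem~\cite{John} that every convex body in $\R^d$ has an affine image lying between concentric balls of radii $1/d$ and $1$. By the Chernoff bound, a sum $X$ of independent Bernoulli variables satisfies $\Pr[X\le\E X/2]\le e^{-\E X/8}$, and $\Pr[X\ge2a]\le e^{-a/3}$ whenever $a\ge\E X$.

The next two lemmas connect wedges to cells.

\begin{lemma}\label{duality}
Let $q_0,p_1,\dots,p_n\in Q$ be such that any $d+1$ of them form a frame. Let $\mathbb A\cong\R^d$ be the affine space of affine functions $h$ with $h(q_0)=1$, and let $H_i=\{h\in\mathbb A:h(p_i)=0\}$. Then $H_1,\dots,H_n$ is a simple arrangement.

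Moreover, let $I\subseteq[n]$ and $B_I=\{q_0\}\cup\{p_j:j\notin I\}$. If $\{p_i:i\in I\}$ contains a $B_I$-free frame, then some bounded cell has all of its facets on hyperplanes $H_i$ with $i\in I$.
\end{lemma}

\begin{proof}
The values of an affine function on a frame can be prescribed freely and determine the function. This gives simplicity.

Let $Y$ be the $B_I$-free frame. The functions $h_y=\lambda_y/\lambda_y(q_0)$, $y\in Y$, are the vertices of a $d$-dimensional simplex in $\mathbb A$. Its facet opposite $h_y$ lies on $\{h:h(y)=0\}$, which is one of the $H_i$ with $i\in I$. For $j\notin I$, the numbers
\[
h_y(p_j)=\frac{\sigma_y\lambda_y(p_j)}{\sigma_y\lambda_y(q_0)},\qquad y\in Y,
\]
are nonzero and have the same sign, so $H_j$ misses the closed simplex. Any cell inside the simplex is as required.
\end{proof}

\begin{lemma}\label{free}
Let $X\cup\{o\}\subseteq Q$ be a frame with $|X|=d$, and let $z\notin\aff X$. If every wedge of $(o,X)$ contains $z$ and is disjoint from $B$, then $X\cup\{z\}$ is $B$-free.
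\end{lemma}

\begin{proof}
We use the coordinates of the frame $X\cup\{o\}$. For $x\in X$ we have $0<|\lambda_o(z)|\le\delta|\lambda_x(z)|$, so $c_x=\lambda_o(z)/\lambda_x(z)$ is defined and $|c_x|\le\delta$. The function $\lambda_o$ vanishes on $X$, and $\lambda_o-c_x\lambda_x$ vanishes on $(X\setminus\{x\})\cup\{z\}$. These $d+1$ functions are therefore nonzero multiples of the barycentric coordinates of $X\cup\{z\}$. If $q\in B$, then $|\lambda_o(q)|>\delta|\lambda_x(q)|$ for all $x\in X$. So all $d+1$ functions are nonzero at $q$ and have the sign of $\lambda_o(q)$.
\end{proof}

We record three standard facts about partitions. The last is a pointwise form of the submodularity of entropy.

\begin{lemma}\label{partition}
Let $\mu$ be a probability measure, let $U$ be a measurable set, and let $(\mathcal P_y)_{y\in V}$ be finitely many finite measurable partitions of $U$. For $\varnothing\ne J\subseteq V$, let $\mathcal P_J$ be the common refinement of the $\mathcal P_y$ with $y\in J$, and let $p_J(x)$ be the measure of the part of $\mathcal P_J$ containing $x$. Each of the following statements fails for a set of points $x\in U$ of measure at most $1/L$.
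\begin{enumerate}[label=\rm{(P\arabic*)}]
\item\label{P1} $p_J(x)\ge 1/(L|\mathcal P_J|)$.
\item\label{P2} The parts related to the part of $x$ have total measure at most $KLp_J(x)$. Here we are given a symmetric relation on $\mathcal P_J$ in which each part is related to at most $K$ parts.
\item\label{P3} $p_{J\cup\{a\}}(x)\,p_{J\cup\{a'\}}(x)\le L\,p_J(x)\,p_{J\cup\{a,a'\}}(x)$, for given distinct $a,a'\in V\setminus J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ignore parts of measure zero. Each statement can fail only on parts $C$ with $\mu(C)<\omega(C)/L$, for suitable weights $\omega(C)\ge0$ of total at most $1$. For~\ref{P1} take $\omega=1/|\mathcal P_J|$. For~\ref{P2} let $K\omega(C)$ be the total measure of the parts related to $C$. For~\ref{P3} take $\omega=p_{J\cup\{a\}}p_{J\cup\{a'\}}/p_J$ on the parts of $\mathcal P_{J\cup\{a,a'\}}$. Inside one part of $\mathcal P_J$, these last weights add up to at most the measure of that part.
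\end{proof}

A set of small volume may lie close to a hyperplane. A familiar rescaling argument removes this possibility.

\begin{lemma}\label{rescale}
Let $A\subseteq Q$ be measurable with $\vol(A)\ge\rho$. There are a convex body $K\subseteq Q$ with $\mu_A(K)\gtrsim1$ and a system of affine coordinates in which $K$ lies in the unit ball $\D$ and the measure $\mu=\mu_{A\cap K}$ has the following properties.
\begin{enumerate}[label=\rm{(N\arabic*)}]
\item\label{N1} $\mu(S)\lesssim|S|/\rho$ for every measurable $S$, where $|S|$ is the volume of $S$ in the new coordinates.
\item\label{N2} Every slab of width $w$ in the new coordinates has $\mu$-measure $O_d(w^\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every convex body $K\subseteq Q$ satisfies $\vol(K)\ge\rho\mu_A(K)$. So the supremum of $\mu_A(K)/\vol(K)^\varepsilon$ is finite, and taking $K=Q$ shows that it is at least $1$. Choose $K$ attaining at least half of the supremum. Then $\mu_A(K)^{1-\varepsilon}\ge\rho^\varepsilon/2$, which gives $\mu_A(K)\gtrsim1$. Choose the coordinates by John's theorem, so that $K\subseteq\D$ and $|K|=\Theta_d(1)$. Now
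\[
\mu(S)\le\frac{\vol(S)}{\rho\mu_A(K)}=\frac{\vol(K)}{|K|}\cdot\frac{|S|}{\rho\mu_A(K)}\lesssim\frac{|S|}{\rho}.
\]
If $S$ is a slab of width $w$, then $K\cap S$ is convex, and the choice of $K$ yields $\mu(S)\le2(|K\cap S|/|K|)^\varepsilon=O_d(w^\varepsilon)$.
\end{proof}

From here until the end of Section~\ref{super}, we fix $A$, $K$ and $\mu$ as in Lemma~\ref{rescale}. Distances are measured in the new coordinates unless we say otherwise, while $\vol$ always refers to the original ones. A \textit{sample} is a sequence of independent random points with law $\mu$, whose length does not depend on $n$.

A set $Z\subseteq\D$ is \textit{regular} if each of its points has distance at least $1/L$ from the affine hull of any $d$ or fewer of the others. By~\ref{N2}, a sample is regular with probability $1-O(L^{-\varepsilon})=1-o(1)$.

\begin{lemma}\label{regular}
Let $Y$ be a frame contained in a regular set $Z$.
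\begin{enumerate}[label=\rm{(R\arabic*)}]
\item\label{R1} Each $\lambda_y$ is $L$-Lipschitz, $|\lambda_y|\le2L$ on $\D$, and $|\lambda_y|\ge1/(2L)$ on $Z\setminus Y$.
\item\label{R2} If $\varnothing\ne F\subsetneq Y$, then $\dist(z,\aff F)\le2d\max_{y\in Y\setminus F}|\lambda_y(z)|$ for every point $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $H=\aff(Y\setminus\{y\})$ we have $|\lambda_y(z)|=\dist(z,H)/\dist(y,H)$, and the denominator lies in $[1/L,2]$. This gives~\ref{R1}. For~\ref{R2}, fix $x\in F$ and note that $z-\sum_{y\in Y\setminus F}\lambda_y(z)(y-x)$ lies in $\aff F$.
\end{proof}

\section{Proof outline}\label{outline}

We choose $q_0,p_1,\dots,p_n$ uniformly at random in $Q$. By Lemma~\ref{duality}, we must find a $B_I$-free frame in $\{p_i:i\in I\}$ for every set $I$ of size slightly above $n^\theta$. For fixed $I$ we expose $B_I$ first. The container method then reduces the problem to the following statement: every set $A\subseteq Q$ of volume at least $\rho$ carries an evenly distributed measure on $B_I$-free frames. We build this measure in three steps.

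\medskip
\textbf{Step 1.} Choose a random $d$-set $X$ and an auxiliary point $o$ such that the wedges of $(o,X)$ miss $B_I$.

\textbf{Step 2.} Choose a point $z$ within distance $\gamma$ of $\aff X$, and at distance at least $\tau$ from each of the flats $\aff(X\setminus\{x\})$. Since $\gamma/\tau$ is much smaller than $\delta$, the point $z$ lies in all the wedges, so $X\cup\{z\}$ is free.

\textbf{Step 3.} Weight $X\cup\{z\}$ by the reciprocal of the mass of the $\gamma$-neighborhood of $\aff X$.
\medskip

Step 2 would fail if nearly all of the mass close to $\aff X$ were also close to the smaller flats. To exclude this, we use Ramsey's theorem to find a set of sample points in which all $k$-subsets span flats whose $\gamma$-neighborhoods have about the same mass $m_k$. We show that $m_k^2\lesssim m_{k-1}m_{k+1}$. The bounds $m_1\lesssim\gamma^d/\rho$ and $m_d\gtrsim\gamma$ then give $m_{d-1}/m_d\lesssim\gamma\rho^{-1/(d-1)}$, which is what permits our choice of $\tau$.

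In Step 1, a wedge has volume much less than $1/n$, so a fixed wedge is unlikely to contain a random point. However, $A$ may depend on $B_I$. We show that if all wedges of one type met $B_I$, then the sample would contain a configuration of $O(M)$ points whose $M^2$ wedges contain distinct points of $B_I$. For a large constant $M$, such configurations are too rare to be typical for any set of volume $\rho$.

\section{The tube lemma}\label{tubes}

For $F\subseteq\D$ with $1\le|F|\le d$, define the \textit{tube} of $F$ and its mass by
\[
T(F)=\{z\in\D:\dist(z,\aff F)\le\gamma\},\qquad m(F)=\mu(T(F)).
\]
The \textit{core} of a $d$-set $X$ is
\[
\Gamma(X)=\{z\in T(X):\ \dist(z,\aff(X\setminus\{x\}))\ge\tau\text{ for all }x\in X\}.
\]
We call $X$ \textit{balanced} if $m(X)\ge\gamma n^{-\eta}$ and $\mu(\Gamma(X))\ge m(X)/2$.

\begin{lemma}[Tube Lemma]\label{tubelemma}
For every $\ell\ge d+2$ there is $t=t(\ell,d,\varepsilon)$ such that, with probability $1-o(1)$, a sample of length $t$ contains $\ell$ points all of whose $d$-subsets are balanced.
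\end{lemma}

\begin{proof}
Let $Z$ be the sample. We first list properties that it has with probability $1-o(1)$, starting with regularity.

Choose $d+2$ of the sample points, labeled as a $d$-set $V$ and two further points $o$ and $x$. Condition on $V\cup\{o\}$, suppose that it is regular, and let $\lambda_y$ denote its barycentric coordinates. Put
\[
U=\Big\{z\in\D:|\lambda_o(z)|\ge\frac1{4dL}\Big\},\qquad \varphi_y=\frac{\lambda_y}{\lambda_o}\quad(y\in V).
\]
By~\ref{R1} we have $|\varphi_y|\le8dL^2$ on $U$, and $x\in U$ whenever $Z$ is regular. Cut the real line into intervals of length $\gamma/L^2$, and let $\mathcal P_y$ be the partition of $U$ according to the interval containing $\varphi_y$. The point $x$ is independent of these partitions, so we may apply Lemma~\ref{partition} and take a union bound over the boundedly many choices. With probability $1-o(1)$, for all choices of $V,o,x$, all nonempty $J\subseteq V$, all $r_y\in\{\gamma,\tau\}$ and all distinct $a,a'\in V\setminus J$,
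\begin{gather}
p_J(x)\gtrsim\gamma^{|J|},\label{eq:T1}\\
\mu\big\{z\in U:|\varphi_y(z)-\varphi_y(x)|\le L^3r_y\text{ for all }y\in J\big\}\lesssim p_J(x)\prod_{y\in J}\frac{r_y}{\gamma},\label{eq:T2}\\
p_{J\cup\{a\}}(x)\,p_{J\cup\{a'\}}(x)\lesssim p_J(x)\,p_{J\cup\{a,a'\}}(x).\label{eq:T3}
\end{gather}
For~\eqref{eq:T2}, we call two parts related if their intervals are within distance $L^3r_y$ for each $y\in J$. From now on $Z$ is a fixed regular sample with these properties.

We next compare the numbers $p_J(x)$ with masses of tubes. For an affinely independent set $F$ and a point $z$, write the orthogonal projection of $z$ onto $\aff F$ as an affine combination of $F$. The point of $F$ with the largest coefficient is the \textit{apex of $z$ in $F$}, where ties are broken by the order of the sample.

\begin{claim}\label{claim:compare}
Let $V,o,x,J$ be as above. Let $Y=V\cup\{x\}$ and $F=Y\setminus J$.
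\begin{enumerate}[label=\rm{(\roman*)}]
\item\label{C1} $p_J(x)\le m(F)$.
\item\label{C2} Let $r_y\in\{\gamma,\tau\}$ for $y\in J$. The points $z\in\D$ that have apex $x$ in $F$, lie within distance $\tau$ of $\aff F$, and satisfy $|\lambda_y^Y(z)|\le Lr_y$ for all $y\in J$, form a set of measure $\lesssim p_J(x)\prod_{y\in J}(r_y/\gamma)$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
We have $\lambda^Y_x=\lambda_o/\lambda_o(x)$ and $\lambda^Y_y=\lambda_y-\varphi_y(x)\lambda_o$ for $y\in V$. Thus
\[
\lambda^Y_y(z)=\lambda_o(z)\big(\varphi_y(z)-\varphi_y(x)\big)\qquad\text{for }z\in U.
\]
If $z$ and $x$ lie in the same part of $\mathcal P_J$, then $|\lambda_y^Y(z)|\le2\gamma/L$ for $y\in J$. By~\ref{R2}, $\dist(z,\aff F)\le4d\gamma/L\le\gamma$. This proves~\ref{C1}.

If $z$ is as in~\ref{C2}, then $\lambda^Y_x(z)\ge1/d-L\tau\ge1/(2d)$ by~\ref{R1}. Since $|\lambda_o(x)|\ge1/(2L)$, we get $z\in U$. It follows that $|\varphi_y(z)-\varphi_y(x)|\le4dL^2r_y\le L^3r_y$ for $y\in J$, and~\eqref{eq:T2} applies.
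\end{proofclaim}

Any $F\subseteq Z$ with $1\le|F|\le d$, together with any $x\in F$, arises in this way. So~\eqref{eq:T1} and Claim~\ref{claim:compare}\,\ref{C1} give
\begin{equation}\label{eq:lower}
m(F)\gtrsim\gamma^{d+1-|F|}.
\end{equation}
Choose $x(F)\in F$ such that the points of $T(F)$ with apex $x(F)$ in $F$ have measure at least $m(F)/d$. Color $F$ by the integer $\lfloor\log_Lm(F)\rfloor$ and by the position of $x(F)$ within $F$, in the order of the sample. By~\eqref{eq:param} and~\eqref{eq:lower}, the number of colors is bounded in terms of $d$ and $\varepsilon$. If $t$ is large enough, Ramsey's theorem provides a subsequence $Z'$ of length $\ell$ in which, for each $k\in[d]$, all $k$-subsets have the same color. Choose $m_k$ such that $m_k\le m(F)<Lm_k$ for all $k$-subsets $F$ of $Z'$.

\begin{claim}\label{claim:convex}
For $2\le k\le d-1$ we have $m_k^2\lesssim m_{k-1}m_{k+1}$.
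\end{claim}

\begin{proofclaim}
Let $i$ be the common position of $x(F)$ for the $k$-subsets $F$ of $Z'$, and choose $j\in[k]\setminus\{i\}$. Let $G$ consist of the first $k+1$ points of $Z'$, and let $a,a'$ be its $j$-th and $(j+1)$-th points. The sets $G\setminus\{a\}$ and $G\setminus\{a'\}$ have the same $i$-th point $x$. Extend $G$ to a frame $Y\subseteq Z$, put $V=Y\setminus\{x\}$ and $J=Y\setminus G$, and choose $o\in Z\setminus Y$. The set $J$ is nonempty because $k+1\le d$.

Every $z\in T(G\setminus\{a\})$ satisfies $|\lambda_y^Y(z)|\le L\gamma$ for $y\in J\cup\{a\}$. Hence Claim~\ref{claim:compare}\,\ref{C2} and the choice of $x$ give $m_k\lesssim p_{J\cup\{a\}}(x)$. In the same way, $m_k\lesssim p_{J\cup\{a'\}}(x)$. By~\eqref{eq:T3} and Claim~\ref{claim:compare}\,\ref{C1},
\[
m_k^2\lesssim p_J(x)\,p_{J\cup\{a,a'\}}(x)\le m(G)\,m(G\setminus\{a,a'\})\lesssim m_{k+1}m_{k-1}.\qedhere
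\]
\end{proofclaim}

Claim~\ref{claim:convex} implies that $m_{d-1}/m_d\lesssim m_k/m_{k+1}$ for every $k\in[d-1]$. We also have $m_1\lesssim\gamma^d/\rho$ by~\ref{N1} and $m_d\gtrsim\gamma$ by~\eqref{eq:lower}. Therefore
\begin{equation}\label{eq:ratio}
\Big(\frac{m_{d-1}}{m_d}\Big)^{d-1}\lesssim\prod_{k=1}^{d-1}\frac{m_k}{m_{k+1}}=\frac{m_1}{m_d}\lesssim\frac{\gamma^{d-1}}{\rho}.
\end{equation}

Now let $X$ be a $d$-subset of $Z'$. By~\eqref{eq:lower}, $m(X)\ge\gamma n^{-\eta}$. Fix distinct $u,x\in X$ and put $F=X\setminus\{u\}$. Let $S_{u,x}$ be the set of points of $T(X)$ that lie within distance $\tau$ of $\aff F$ and have apex $x$ in $F$. Choose distinct $y,o\in Z\setminus X$, and put $Y=X\cup\{y\}$ and $J=\{y,u\}$. On $S_{u,x}$ we have $|\lambda^Y_y|\le L\gamma$ and $|\lambda_u^Y|\le L\tau$. By Claim~\ref{claim:compare} and~\eqref{eq:ratio},
\[
\mu(S_{u,x})\lesssim\frac\tau\gamma\,m(F)\lesssim\tau\rho^{-\frac1{d-1}}m_d\le n^{-\eta}m(X).
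\]
The sets $S_{u,x}$ cover $T(X)\setminus\Gamma(X)$, and there are fewer than $d^2$ of them. Thus $\mu(\Gamma(X))\ge m(X)/2$, and $X$ is balanced.
\end{proof}

\section{The empty wedge lemma}\label{wedges}

Let $M=\lceil16/\eta\rceil$, so that $M\ge d$. Consider a tuple
\[
(o,E,u_1,\dots,u_M,x_1,\dots,x_M)\in Q^{2M+d-1},
\]
where $E$ consists of $d-2$ points. We call it a \textit{$B$-grid} if the $M^2$ wedges $W(o,E\cup\{u_i\},x_j)$ are all defined, each has volume at most $n^{-1-\eta/2}$, and one can pick a point of $B$ from each so that the $M^2$ points picked are distinct. We call $B\subseteq Q$ \textit{generic} if $|B|\le n+1$ and the set of $B$-grids has volume at most $n^{-\eta M^2/4}$. Subsets of a generic set are generic.

\begin{lemma}\label{generic}
A set of $n+1$ independent uniform points of $Q$ is generic with probability $1-o(1)$.
\end{lemma}

\begin{proof}
A fixed tuple is a $B$-grid with probability at most $\big((n+1)n^{-1-\eta/2}\big)^{M^2}=O(n^{-\eta M^2/2})$. Now apply Fubini's theorem and Markov's inequality.
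\end{proof}

\begin{lemma}[Empty Wedge Lemma]\label{wedgelemma}
There is $\ell=\ell(d,\varepsilon,\eta)\ge d+2$ such that the following holds for every fixed $t\ge\ell$ and every generic $B$. With probability $1-o(1)$, any $\ell$ points of a sample of length $t$ include a point $o$ and a $d$-set $X$ not containing $o$ such that all wedges of $(o,X)$ are disjoint from $B$.
\end{lemma}

\begin{proof}
Let $Z$ be the sample. With probability $1-o(1)$ it is regular, and almost surely each $q\in B$ forms a frame with any $d$ points of $Z$. The density of $\mu$ with respect to $\vol$ is $\lesssim1/\rho$, and so is at most $n$. Hence a given tuple of distinct sample points is a $B$-grid with probability at most $n^{2M+d-1-\eta M^2/4}\le n^{-M}$. We may therefore assume that $Z$ contains no $B$-grid.

\begin{claim}\label{claim:distinct}
With probability $1-o(1)$, the following holds for every $(d-2)$-set $E\subseteq Z$ and all distinct $o,u,u',x,x'\in Z\setminus E$.
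\begin{enumerate}[label=\rm{(\roman*)}]
\item\label{D1} No point of $B$ lies in both $W(o,E\cup\{u\},x)$ and $W(o,E\cup\{u\},x')$.
\item\label{D2} No point of $B$ lies in both $W(o,E\cup\{u\},x)$ and $W(o,E\cup\{u'\},x)$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
For~\ref{D1}, use the coordinates of the frame $E\cup\{u,o,x\}$, and put $a=\lambda_o(x')$ and $c=\lambda_x(x')$. In the frame $E\cup\{u,o,x'\}$, the coordinates of $o$ and $x'$ are $\lambda_o-(a/c)\lambda_x$ and $\lambda_x/c$. So a point $q$ in both wedges satisfies
\[
|a|\,|\lambda_x(q)|\le\delta(|c|+1)\,|\lambda_x(q)|.
\]
By~\ref{R1} we have $|a|>\delta(|c|+1)$. Hence $\lambda_x(q)=0$, and then $\lambda_o(q)=0$. This means that $q\in\aff(E\cup\{u\})$, so $q\notin B$.

For~\ref{D2}, fix $q\in B$ and condition on $E,o,u,u'$. Let $g$ be the affine function that vanishes on $E\cup\{u,q\}$ and equals $1$ at $o$. Define $g'$ in the same way with $u'$ in place of $u$. In the frame $E\cup\{u,o,x\}$,
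\begin{equation}\label{eq:g}
g=\lambda_o+g(x)\lambda_x.
\end{equation}
Since $g(q)=0$ and $\lambda_x(q)\ne0$, we have $q\in W(o,E\cup\{u\},x)$ if and only if $|g(x)|\le\delta$. Thus it suffices to bound the measure of
\[
S=\{x\in\D:\ E\cup\{o,u,u',x\}\text{ is regular},\ |g(x)|\le\delta,\ |g'(x)|\le\delta\}.
\]
Suppose that $S$ is nonempty, and fix $x^*\in S$. Evaluating~\eqref{eq:g} at $u'$, with $x=x^*$, and using~\ref{R1}, we get $|g(u')|\ge1/(2L)-2L\delta\gtrsim1$. In the frame $Y=E\cup\{u,u',x^*\}$ we have
\[
g=g(u')\lambda^Y_{u'}+g(x^*)\lambda^Y_{x^*}.
\]
It follows that $|\lambda^Y_{u'}|\lesssim\delta$ on $S$. By symmetry, $|\lambda^Y_u|\lesssim\delta$ on $S$. By~\ref{R2}, the set $S$ lies within distance $\lesssim\delta$ of the $(d-2)$-flat $\aff(E\cup\{x^*\})$, so~\ref{N1} gives $\mu(S)\lesssim\delta^2/\rho$. Summing over $q\in B$ and over the choices of sample points, we see that~\ref{D2} fails for a regular sample with probability $\lesssim n\delta^2/\rho\le n^{-\theta}$.
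\end{proofclaim}

Fix a sample with all the above properties, and take any $\ell$ of its points. For a $d$-set $X$, let $\area(X)$ be the $(d-1)$-dimensional volume of $\conv X$ in the original coordinates. Each frame $Y\subseteq Z$ has $|\conv Y|\gtrsim1$ by regularity, so $\vol(\conv Y)\gtrsim\vol(K)\gtrsim\rho$. As $Q$ has diameter $\sqrt d$, every $d$-set $X\subseteq Z$ satisfies $\rho\lesssim\area(X)\lesssim1$.

Color each $d$-set $X$ by $\lfloor\log_L\area(X)\rfloor$. Color each frame $Y=\{y_0,\dots,y_d\}$, listed in the order of the sample, by the set
\[
\{i\in[d]:\ W(y_0,Y\setminus\{y_0,y_i\},y_i)\cap B\ne\varnothing\}.
\]
The number of colors is bounded in terms of $d$ and $\varepsilon$. If $\ell$ is large enough, Ramsey's theorem gives a subsequence $Z'$ of our $\ell$ points, of length $M^3+M+d-1$, on which both colorings are constant. If the common color of its frames is the empty set, we are done. Suppose instead that this color contains some $i\in[d]$. We will find a $B$-grid in $Z'$, which is a contradiction.

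We first check the volume condition. Let $Y=F\cup\{o,x\}$ be a frame in $Z'$, and work in the original coordinates. The gradient of $\lambda_y$ has length $\area(Y\setminus\{y\})/(d\vol(\conv Y))$, so $\|\nabla\lambda_x\|\le L\|\nabla\lambda_o\|$. Also $|\lambda_x|\le\sqrt d\,\|\nabla\lambda_x\|$ on $Q$. Hence $W(o,F,x)$ lies within distance $\sqrt d\,L\delta$ of a hyperplane, and its volume is $O_d(L\delta)\le n^{-1-\eta/2}$.

Choose $j\in[d]\setminus\{i\}$. Cut $Z'$ into consecutive blocks numbered $0,\dots,d$, where block $i$ has $M^3$ points, block $j$ has $M$ points, and each other block has one point. Let $o$ be the point of block $0$, and let $E$ be the union of the remaining $d-2$ singletons. For each $u$ in block $j$ and each $x$ in block $i$, pick
\[
q(u,x)\in B\cap W(o,E\cup\{u\},x).
\]
By Claim~\ref{claim:distinct}\,\ref{D2}, the $M$ points picked for a given $x$ are distinct. By Claim~\ref{claim:distinct}\,\ref{D1}, each point of $B$ is picked at most $M$ times. So each $x$ shares a picked point with fewer than $M^2$ other members of block $i$. We can therefore greedily choose $M$ members of block $i$, no two of which share a picked point. Together with $o$, $E$ and block $j$, they form a $B$-grid.
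\end{proof}

\section{Balanced supersaturation}\label{super}

\begin{theorem}\label{supersat}
Let $B\subseteq Q$ be generic, and let $A\subseteq Q$ be measurable with $\vol(A)\ge\rho$. There is a probability measure $\pi$ on $A^{d+1}$ such that
\begin{enumerate}[label=\rm{(\roman*)}]
\item\label{S1} $\pi$-almost every tuple is a $B$-free frame;
\item\label{S2} for each $j\in[d+1]$, every marginal of $\pi$ on $j$ coordinates is at most $n^{5\eta+(j-1)\theta}\mu_A^{\otimes j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ell$ from Lemma~\ref{wedgelemma}, and then $t$ from Lemma~\ref{tubelemma}. Call $(o,X)$ \textit{good} if $X\cup\{o\}$ is a regular frame, $X$ is balanced, and all wedges of $(o,X)$ are disjoint from $B$. By the two lemmas, a sample of length $t$ contains a good pair with probability at least $1/2$. Hence, for independent points $o,x_1,\dots,x_d$ with law $\mu$ and $X=\{x_1,\dots,x_d\}$, the pair $(o,X)$ is good with probability at least $c=t^{-d-1}/2$. Fix $o$ such that this remains true when only $X$ is random, and define
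\[
w(z,x_1,\dots,x_d)=\begin{cases}1/m(X)&\text{if $(o,X)$ is good and }z\in\Gamma(X)\setminus\aff X,\\0&\text{otherwise.}\end{cases}
\]
Since $X$ is balanced whenever $(o,X)$ is good, we have $c/2\le\int w\,d\mu^{\otimes(d+1)}\le1$. Let $\pi$ be the probability measure proportional to $w\,d\mu^{\otimes(d+1)}$.

To prove~\ref{S1}, suppose that $w(z,x_1,\dots,x_d)>0$ with $z\in A$, and use the coordinates of the frame $X\cup\{o\}$. By~\ref{R1}, $|\lambda_o(z)|\le L\gamma<\tau/(2d)$. Applying~\ref{R2} to $X\setminus\{x\}$, we deduce that $|\lambda_x(z)|\ge\tau/(2d)$ for each $x\in X$. Since $2dL\gamma/\tau\le\delta$, the point $z$ lies in every wedge of $(o,X)$. By Lemma~\ref{free}, $X\cup\{z\}$ is $B$-free.

For~\ref{S2}, put $s_i=\dist(z,\aff(X\setminus\{x_i\}))$. This quantity does not depend on $x_i$, and $w$ vanishes unless $\tau\le s_i\le2$. We claim that
\begin{equation}\label{eq:marg}
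w\le n^{d\theta+4\eta},\qquad\int w\,d\mu(z)\le1,\qquad\int w\,d\mu(x_i)=O(1/s_i).
\end{equation}
The first bound follows from $m(X)\ge\gamma n^{-\eta}$ and~\eqref{eq:param}, and the second from $\Gamma(X)\subseteq T(X)$.

For the third, fix $z$ and $F=X\setminus\{x_i\}$, and parametrize the hyperplanes containing $\aff F$ by their angle around $\aff F$. If $w>0$, then $z$ is within distance $\gamma$ of $\aff X$. So the angle of $\aff X$ lies in a fixed arc of length $O(\gamma/s_i)$. Cut this arc into $O(1/s_i)$ arcs of length at most $\gamma/2$. For one of the short arcs, let $S$ be the set of $x\in\D\setminus\aff F$ such that the angle of $\aff(F\cup\{x\})$ lies in it. All points of $\D$ are within distance $2$ of $\aff F$, so $S\subseteq T(F\cup\{x\})$ for every $x\in S$. Thus $m(F\cup\{x\})\ge\mu(S)$ on $S$, and $S$ contributes at most $1$ to the integral. This proves~\eqref{eq:marg}.

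We now keep $j$ of the variables and integrate $w$ over the others.
\begin{itemize}
\item If $j=d+1$, the result is at most $n^{4\eta+d\theta}$.
\item If $z$ is integrated out, the result is at most $1$.
\item If $z$ is kept and $2\le j\le d$, then some $x_i$ is integrated out, and the result is $O(1/\tau)=O(n^{\eta+\theta})$.
\item Suppose that only $z$ is kept. When $w>0$ we have $\sum_i\lambda_{x_i}(z)\ge1-L\gamma\ge1/2$, so $s_i\ge1/(2dL)$ for some $i$ by~\ref{R1}. Hence $w\le\sum_iw\cdot\mathbf 1[s_i\ge1/(2dL)]$. Integrating the $i$-th term over $x_i$ first shows that the result is $\lesssim1$.
\end{itemize}
In every case the result is $\lesssim n^{4\eta+(j-1)\theta}$. Since $c\gtrsim1$ and $\mu\le\mu_A/\mu_A(K)\lesssim\mu_A$, statement~\ref{S2} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

To apply Lemma~\ref{container}, we cut $Q$ into tiny cubes and use only those sets of cubes that work for every choice of representatives. Keller~\cite{Keller} uses the same kind of discretization for random strips in the plane.

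\begin{lemma}\label{tail}
Let $B$ be generic and let $s=\lceil n^{\theta+6\eta}\rceil$. The probability that $s$ independent uniform points of $Q$ contain no $B$-free frame is at most $(2\rho)^s$.
\end{lemma}

\begin{proof}
Partition $Q$ into $N^d$ congruent cubes, where $N$ is sufficiently large in terms of $n$ and $B$. Call a set of $d+1$ cubes \textit{free} if every choice of one point from each cube gives a $B$-free frame. Being a $B$-free frame is an open condition. So, by dominated convergence, the volume of the set of $B$-free tuples that do not come from a free set of cubes tends to $0$ as $N\to\infty$. Every measure $\pi$ given by Theorem~\ref{supersat} has density at most $n^{5\eta+d\theta}\rho^{-d-1}$ with respect to volume. We may therefore assume that every such $\pi$ gives mass at least $1/2$ to tuples that come from free sets of cubes.

Put $b=\lceil n^\theta\rceil$ and $\kappa=(d+1)!\,n^{5\eta}$. Let $A$ be a union of $v\ge\rho N^d$ cubes, and let $\pi$ be the measure for $A$. For a set $J$ of $j$ of these cubes, let $\pi(J)$ be the probability that a $\pi$-random tuple meets every cube in $J$. By Theorem~\ref{supersat},
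\[
\pi(J)\le\kappa b^{j-1}v^{-j}.
\]
Let $\Lambda=v^{d+1}/(\kappa b^d)$. Form a $(d+1)$-uniform hypergraph $G_A$ on the cubes of $A$ by keeping each free set $J$ independently with probability $\Lambda\pi(J)\le1$. The expected number of edges is at least $\Lambda/2$, and the expected degree of a $j$-set is at most $(v/b)^{d+1-j}$. Since $v$ is as large as we like in terms of $n$, the Chernoff bound and a union bound give an outcome with $e(G_A)\ge\Lambda/4$ and
\[
\Delta_j(G_A)\le2\Big(\frac vb\Big)^{d+1-j}\le\Big(\frac bv\Big)^{j-1}\frac{8\kappa\,e(G_A)}{v}\qquad\text{for all }j\in[d+1].
\]
Here the case $j=d+1$ is automatic. Fix such a $G_A$ for every $A$, and let $f_A$ be the map given by Lemma~\ref{container} with $r=\lfloor v/(8\kappa)\rfloor$. We identify a set of cubes with its union. Each value of $f_A$ then has volume at most $(1-c_d/\kappa)\vol(A)$, for a constant $c_d>0$.

Suppose that the points $z_1,\dots,z_s$ contain no $B$-free frame. Start with $A_0=Q$. Suppose that $A_i$ contains all the points and $\vol(A_i)\ge\rho$. The occupied cubes form an independent set in $G_{A_i}$. So there is a set $S_i\subseteq[s]$ of at most $db$ indices such that $f_{A_i}$, applied to the cubes of these points, gives a set $A_{i+1}$ containing all the points. After at most $h=\lceil(\kappa/c_d)\ln n\rceil$ steps we reach a set of volume less than $\rho$, and we take the remaining $S_i$ to be empty.

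There are at most $(s+1)^{dbh}$ possible sequences $(S_0,\dots,S_{h-1})$. Fix one, and condition on the at most $dbh$ points that it indexes. These points determine the final set, and all the other points must fall in it. So the probability in the lemma is at most
\[
(s+1)^{dbh}\rho^{\,s-dbh}\le n^{2dbh}\rho^s\le(2\rho)^s,
\]
where the last step uses $dbh\ln n=O(n^{\theta+5\eta}\ln^2n)=o(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q_0,p_1,\dots,p_n$ be independent uniform points of $Q$. Almost surely any $d+1$ of them form a frame, and we take the arrangement of Lemma~\ref{duality}. By Lemma~\ref{generic}, with probability $1-o(1)$ the set of all $n+1$ points is generic, and then so is every $B_I$.

Let $s=\lceil n^{\theta+6\eta}\rceil$. Call an $s$-set $I\subseteq[n]$ \textit{bad} if $B_I$ is generic and $\{p_i:i\in I\}$ contains no $B_I$-free frame. The points $p_i$ with $i\in I$ are independent of $B_I$. So by Lemma~\ref{tail}, the probability that some $I$ is bad is at most
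\[
\binom ns(2\rho)^s\le\Big(\frac{2en\rho}{s}\Big)^s\le\big(2en^{-6\eta}\big)^s=o(1).
\]
By Lemma~\ref{duality}, with probability $1-o(1)$ every set of $s$ hyperplanes contains all the facet hyperplanes of a bounded cell. As $\eta>0$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{concluding}

\begin{itemize}
\item The difference between $\theta$ and $1/d$ comes entirely from the factor $\tau$ in the definition of $\gamma$. It reflects the possibility that $A$ is a union of about $1/\tau$ balls of radius about $\tau$, and that the nearly coplanar sets we find have two points in one ball. We expect that closing the gap will need a less uniform choice of hyperplanes.

\begin{conjecture}
For every fixed $d\ge3$, we have $\beta(n,d)=n^{1/d+o(1)}$.
\end{conjecture}

\item Our random points are in general position, so Theorem~\ref{main} gives no upper bound on $\alpha(n,d)$. It would be interesting to know whether the exponent of $\alpha(n,d)$ also tends to zero as $d\to\infty$. If it does not, then the inequality $\beta(n,d)\le\alpha(n,d)$ loses a polynomial factor in high dimensions.
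\end{itemize}

\end{document}
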